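# A short proof of the computable Lovász local lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumyantsev and Shen proved that an effectively presented infinite instance of the Lovász local lemma, with a constant factor of slack, has a computable solution. Their proof analyses an infinite run of the Moser–Tardos resampling algorithm. We give a short, self-contained, deterministic proof. The independence polynomial of the instance, suitably normalised, converges to a computable martingale, and every branch along which this martingale stays positive is a solution. The argument also works under Shearer's condition with slack.

## 1. Introduction

Let $x_1,x_2,\dots$ be independent random variables with finite ranges. Let $A_1,A_2,\dots$ be events, where $A_i$ is determined by a finite set $\operatorname{vbl}(A_i)$ of variables. Put
$$
p_i=\Pr[A_i],\qquad K_k=\{i: x_k\in\operatorname{vbl}(A_i)\},
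$$
$$
N(i)=\{i\}\cup\{j:\operatorname{vbl}(A_i)\cap\operatorname{vbl}(A_j)\ne\varnothing\}.
$$
As in [RS], we call the system *effective* if the following two conditions hold.

- Every $K_k$ is finite. Given $k$, one can compute the list $K_k$, the range of $x_k$, and its rational-valued distribution.
- Given $i$, one can compute the list $\operatorname{vbl}(A_i)$ and the list of tuples of values that belong to $A_i$.

The rational number $p_i$ and the finite set $N(i)$ are then computable from $i$. No uniform bound on ranges or degrees is assumed.

**Theorem 1** (Rumyantsev–Shen [R, RS]). *Consider an effective system. Suppose there are a rational $\alpha\in(0,1)$ and a computable sequence of rationals $z_i\in(0,1)$ such that*
$$
p_i\le \alpha z_i\prod_{j\in N(i)\setminus\{i\}}(1-z_j)\qquad\text{for all } i. \tag{1}
$$
*Then some computable assignment of the variables avoids every $A_i$.*

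### Previous proofs

Theorem 1 is an effective form of the local lemma of Erdős and Lovász [EL], and was conjectured by Fortnow. The simplest proof I know of is the original one, which runs the Moser–Tardos algorithm [MT] on the infinite system. It has five parts:

1. constructing witness trees from the run;
2. bounding the probability of a tree, using a table of random values;
3. summing over trees, using a Galton–Watson process;
4. showing that late resamplings have large trees, so that the run converges effectively;
5. passing from a randomised machine with rewritable output to a computable measure, and then to a computable point.

Mourad's extension to the lefthanded local lemma [M] also uses resampling and witness trees. The branching process in part 3 can be replaced by a finite counting argument, as in [MiT], but this leaves the other parts in place.

### What is new

Section 2 proves Theorem 1 with no resampling, witness trees, coupling, branching process or probabilistic machine. Its tools are one polynomial recurrence, two telescoping sums, a geometric series and the intermediate value theorem. It assumes no form of the local lemma, not even the finite one.

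The ingredients have the following sources.

- The role of the independence polynomial in the local lemma is due to Shearer [Sh]. The continuity argument in Step 3 is the usual way to describe his region; see Scott and Sokal [SS].
- Harvey, Srivastava and Vondrák [HSV] solve *finite* instances by fixing one variable at a time, with this polynomial as a potential. They evaluate it by a correlation decay algorithm, with a slack that depends on the number of variables.
- The linear equation in Step 1 is a form of the Kirkwood–Salsburg equations of Gruber and Kunz [GK]. Bissacot, Fernández and Procacci [BFP] treat these equations by series with positive terms, as we do.
- Following a positive branch of a computable function on a tree is also the last step in [RS].

The new observation is that, in an infinite system, the normalised polynomial converges to a *computable martingale whose positive branches are solutions*. Only one estimate is needed, and it is made at the original probabilities $p$. No slack has to be maintained as variables are fixed.

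Section 3, which is not needed for Theorem 1, extends the result to Shearer's condition.

## 2. Proof of Theorem 1

Write $[n]=\{1,\dots,n\}$. The letters $I,S,W$ denote finite sets of positive integers. Call $I$ *independent* if no two of the events $A_i$, $i\in I$, share a variable. For a real vector $q=(q_1,q_2,\dots)$, define
$$
Z_S(q)=\sum_{\substack{I\subseteq S\\ I\text{ independent}}}\ \prod_{i\in I}(-q_i).
$$
Thus $Z_\varnothing(q)=1$ and $Z_{\{i\}}(q)=1-q_i$. We use two properties. First, separating the sets $I$ that contain $j$ gives
$$
Z_{S\setminus\{j\}}(q)-Z_S(q)=q_j\,Z_{S\setminus N(j)}(q)\qquad(j\in S). \tag{2}
$$
Second, an independent set contains at most one element of $K_k$. Hence:

> **(A)** If the coordinates of $q$ outside $K_k$ are held fixed, then $Z_S(q)$ is an affine function of the vector $(q_i)_{i\in K_k}$.

### Step 1. A computable limit

**Lemma.** *We have $Z_S(p)>0$ for all $S$. Moreover, the limit*
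$$
\lim_{n\to\infty}\frac{Z_{[n]\setminus W}(p)}{Z_{[n]}(p)}
$$
*exists, and can be computed from $W$ to any prescribed precision.*

*Proof.* Write $W_{<j}=W\cap[j-1]$ and $W_{\le j}=W\cap[j]$. Define a linear operator $T$ on real functions of finite sets by
$$
(Tf)(W)=\sum_{j\in W}p_j\,f\bigl(W_{<j}\cup N(j)\bigr).
$$
Define $T_n$ in the same way, keeping only the terms with $j\le n$. Both operators preserve pointwise inequalities. Let $\mathbf 1$ be the constant function $1$, and let
$$
u(W)=\prod_{j\in W}(1-z_j)^{-1}\ \ge 1 .
$$

Condition (1) says that $p_j\,u(N(j)\setminus\{j\})\le\alpha z_j$. So, for $j\in W$,
$$
p_j\,u\bigl(W_{<j}\cup N(j)\bigr)\le\alpha z_j\,u(W_{\le j})=\alpha\bigl(u(W_{\le j})-u(W_{<j})\bigr).
$$
When we sum over $j\in W$, the right side telescopes, and we get $Tu\le\alpha u$. Therefore
$$
0\le T_n^r\mathbf 1\le T^r\mathbf 1\le\alpha^r u\qquad(r\ge0). \tag{3}
$$

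Now put $f_n(W)=Z_{[n]\setminus W}(p)$. For $j\in W$ with $j\le n$, identity (2) with $S=[n]\setminus W_{<j}$ reads
$$
f_n(W_{\le j})-f_n(W_{<j})=p_j\,f_n\bigl(W_{<j}\cup N(j)\bigr).
$$
For $j>n$ the left side is $0$. Summing over $j\in W$ again, we get
$$
f_n=Z_{[n]}(p)\,\mathbf 1+T_nf_n. \tag{4}
$$
The function $f_n$ takes finitely many values, so $|T_n^rf_n|\le(\max|f_n|)\,T_n^r\mathbf 1$. By (3), this tends to $0$ pointwise as $r\to\infty$. Iterating (4) therefore gives
$$
Z_{[n]\setminus W}(p)=Z_{[n]}(p)\sum_{r\ge0}(T_n^r\mathbf 1)(W). \tag{5}
$$
The sum is at least $1$. Taking $W=[n]$ shows that $Z_{[n]}(p)>0$. Then (5) shows that $Z_S(p)>0$ for every $S\subseteq[n]$.

For fixed $r$ and $W$, the number $(T^r\mathbf 1)(W)$ is a finite sum of products of the $p_j$. It is a rational that we can compute, and it equals $(T_n^r\mathbf 1)(W)$ for all large $n$. By (3), the terms with $r\ge R$ contribute at most $\alpha^Ru(W)/(1-\alpha)$ to the sum in (5), for every $n$. So the limit exists and equals $\sum_{r\ge0}(T^r\mathbf 1)(W)$. The same tail bound lets us compute it to any precision. ∎

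### Step 2. Choosing the assignment

Let $\sigma=(a_1,\dots,a_k)$ be a string of values for $x_1,\dots,x_k$. Let $p_i^\sigma$ be the probability of $A_i$ when these variables are set to $\sigma$ and the others remain random. It is a rational number computable from $i$ and $\sigma$. Define
$$
M(\sigma)=\lim_{n\to\infty}\frac{Z_{[n]}(p^\sigma)}{Z_{[n]}(p)}.
$$

This limit exists and can be computed to any precision. Indeed, compute an $m$ with $K_1\cup\dots\cup K_k\subseteq[m]$, so that $p_i^\sigma=p_i$ for $i>m$. For $n\ge m$, sort the independent subsets of $[n]$ by their intersection $I$ with $[m]$. With $N(I)=\bigcup_{i\in I}N(i)$, this gives
$$
Z_{[n]}(p^\sigma)=\sum_{\substack{I\subseteq[m]\\ I\text{ independent}}}\Bigl(\prod_{i\in I}(-p_i^\sigma)\Bigr)\,Z_{[n]\setminus([m]\cup N(I))}(p).
$$
So $M(\sigma)$ is an explicit finite linear combination of the limits in the Lemma.

We have $p^\sigma=\sum_a\Pr[x_{k+1}=a]\,p^{\sigma a}$, and all these vectors agree outside $K_{k+1}$. By (A),
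$$
M(\sigma)=\sum_a\Pr[x_{k+1}=a]\,M(\sigma a).
$$
Hence, if $M(\sigma)>0$, then $M(\sigma a)>0$ for some $a$. We find such an $a$ by approximating the finitely many numbers $M(\sigma a)$ until one is seen to be positive.

Start from the empty string, where $M=1$, and repeat. This produces a computable assignment $a_1,a_2,\dots$ with
$$
M(a_1,\dots,a_k)>0\qquad\text{for every }k\ge0. \tag{6}
$$

### Step 3. The assignment avoids every event

Fix $i$, and take $k$ with $\operatorname{vbl}(A_i)\subseteq\{x_1,\dots,x_k\}$. For $0\le\ell\le k$ put $q^{(\ell)}=p^{(a_1,\dots,a_\ell)}$, so that $q^{(0)}=p$. By (6) and the Lemma, we can fix $n\ge i$ so large that $Z_{[n]}(q^{(\ell)})>0$ for all $\ell\le k$.

Join $q^{(0)},q^{(1)},\dots,q^{(k)}$ by straight segments. The vectors $q^{(\ell-1)}$ and $q^{(\ell)}$ agree outside $K_\ell$, so by (A), $Z_{[n]}$ is affine on each segment. Hence $Z_{[n]}>0$ along the whole path.

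Consider the continuous function
$$
\mu(q)=\min_{S\subseteq[n]}Z_S(q).
$$
By the Lemma, it is positive at the start of the path. Suppose that $\mu(q)=0$ at some point $q$ of the path. Then $Z_S(q)\ge0$ for all $S\subseteq[n]$, and all $q_j\ge0$. By (2), $Z_S(q)$ is then nonincreasing as $S$ grows within $[n]$. So $\mu(q)=Z_{[n]}(q)>0$, a contradiction.

By the intermediate value theorem, $\mu$ is positive at the end of the path. In particular,
$$
1-q_i^{(k)}=Z_{\{i\}}\bigl(q^{(k)}\bigr)>0.
$$
If the assignment belonged to $A_i$, we would have $q_i^{(k)}=1$, because all variables of $A_i$ have been fixed. So the assignment avoids $A_i$. This proves Theorem 1. ∎

## 3. A by-product: Shearer's condition

Kolipaka and Szegedy [KS] extended the finite Moser–Tardos analysis to Shearer's condition. The corresponding extension of the proof above takes only a few lines.

**Theorem 2.** *Consider an effective system and a rational $\alpha\in(0,1)$. Suppose that $Z_S(q)>0$ for every finite $S$ and every vector $q$ with $0\le q\le p/\alpha$ coordinatewise. Then some computable assignment avoids every $A_i$.*

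*Proof.* Condition (1) was used only to obtain (3). So it suffices to prove (3) with some other rational constant below $1$ and some other computable function in place of $u$.

Fix a rational $\beta\in(\alpha,1)$, and put $q=p/\beta$ and $c=1-\alpha/\beta$. For $j\in S$, multiplying the single coordinate $q_j$ by $\beta/\alpha$ keeps $Z_S$ positive. By (2), this means that
$$
q_jZ_{S\setminus N(j)}(q)<(\alpha/\beta)\,Z_{S\setminus\{j\}}(q).
$$
Using (2) again,
$$
c\,Z_{S\setminus\{j\}}(q)\le Z_S(q)\le Z_{S\setminus\{j\}}(q).
$$
Hence $u_n(W)=Z_{[n]\setminus W}(q)/Z_{[n]}(q)$ lies between $1$ and $c^{-|W|}$.

Identity (4) is purely algebraic. Applied to $q$ in place of $p$, it gives $u_n=\mathbf 1+\beta^{-1}T_nu_n$. So $T_nu_n\le\beta u_n$, and
$$
(T_n^r\mathbf 1)(W)\le\beta^ru_n(W)\le\beta^rc^{-|W|}.
$$
Taking $n$ large gives the same bound for $(T^r\mathbf 1)(W)$, as required. ∎

Theorem 2 contains Theorem 1, even when the $z_i$ are arbitrary reals in $(0,1)$ with no computability assumption. To see this, suppose (1) holds and take a rational $\alpha'\in(\alpha,1)$. Every $q$ with $0\le q\le p/\alpha'$ satisfies (1) with the constant $\alpha/\alpha'<1$. The positivity part of the Lemma uses no computability, so it gives $Z_S(q)>0$.

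**Proposition 3.** *Theorem 2 is false for $\alpha=1$.*

*Proof.* Take a graph whose components are two-way infinite paths. The variables are independent uniform orientations of its edges. For each vertex $i$, let $A_i$ be the event that both its edges point towards it. Then $p_i=1/4$.

Let $0\le q\le p$. A finite set $S$ of vertices induces a disjoint union of paths, and $Z_S(q)$ is the product of their polynomials. Along one such path $v_1,v_2,\dots$, put $y_m=Z_{\{v_1,\dots,v_m\}}(q)$ and $y_0=y_{-1}=1$. By (2), $y_m=y_{m-1}-q_{v_m}y_{m-2}$, and induction gives $y_m\ge y_{m-1}/2>0$. So the hypothesis holds with $\alpha=1$.

We choose the graph by a standard diagonalisation, in the style of Bean [B]. Number vertices and edges in order of creation. At stage $s$ do the following.

1. Create two new one-edge paths, with edges $b_s$ and $c_s$.
2. Consider each $e\le s$ not yet treated for which the $e$-th program outputs, within $s$ steps, orientations of both $b_e$ and $c_e$. Each of these edges points towards one end of its current path. Join these two ends by a new edge, and declare $e$ treated.
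3. Extend every path at both ends by a new edge and a new vertex.

Every vertex has both its edges by the end of the stage after its creation, so the system is effective. If the $e$-th program computes an orientation of all edges, then $e$ is eventually treated. The path that begins with $b_e$ and ends with $c_e$ then has both end edges pointing inwards. So some vertex on it has both its edges pointing towards it. Hence no computable assignment avoids all the events. ∎

Proposition 3 concerns Shearer's condition only. It does not decide whether Theorem 1, with computable $z_i$, holds for $\alpha=1$.
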